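\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On stable values of linear projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compactum $X\subset\R^N$ is called removable from a plane $P$ if arbitrarily small moves take $X$ off $P$. Chogoshvili claimed in 1938 that a $k$-dimensional compactum cannot be removable from all planes of codimension $k$. Sternfeld and Dranishnikov refuted this with specially constructed compacta, while for $2$-dimensional ANRs the claim is true. We show that in each dimension $k\ge3$ it fails for the sphere, and in fact for every compactum: every $k$-dimensional compactum embeds in $\R^{2k+3}$ so as to be removable from all planes of codimension at least $(k+3)/2$. We also construct embeddings all of whose linear projections to a Euclidean space of prescribed dimension are limits of maps into polyhedra of dimension at most $\lfloor k/2\rfloor+1$.

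\bigskip
\noindent{\bf Math. Subj. Class.:} 54F45 (55M10, 54C25)
\end{abstract}

\section{Introduction}

All spaces in this paper are separable metric spaces and all maps are continuous. A {\em compactum} is a compact space, ANRs are assumed to be compact, and $\dim$ stands for the covering dimension. A {\em plane} is an affine subspace of a Euclidean space. We write $|y|$ for the Euclidean norm of a vector and $\|f\|$ for the supremum norm of a map.

A point $b\in\R^k$ is a {\em stable value} of a map $u:X\to\R^k$ if every map sufficiently close to $u$ takes the value $b$. By a theorem of Alexandroff, a compactum has dimension at least $k$ exactly when it admits a map to $\R^k$ with a stable value. If $X$ lies in $\R^N$, can this map be chosen linear? For a smooth submanifold it can, by the inverse function theorem.

Let us say that $f:X\to\R^N$ is {\em removable} from a set $P$ if $f$ is a uniform limit of maps that miss $P$. A compactum $X\subset\R^N$ is removable from $P$ if its inclusion is. For a surjective linear map $p:\R^N\to\R^k$, the point $b$ is a stable value of $p|_X$ if and only if $X$ is not removable from the plane $p^{-1}(b)$. So the question is whether the following statement holds.

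\medskip\noindent
{\bf Chogoshvili's claim.} {\em For every $k$-dimensional compactum $X\subset\R^N$ there is a plane of codimension $k$ from which $X$ is not removable.}
\medskip

Chogoshvili \cite{Ch} asserted this in 1938, even for planes parallel to coordinate planes. Sternfeld \cite{St} disproved the coordinate version (see also \cite{AD}), and Dranishnikov disproved the version with arbitrary planes.

\begin{theorem}[\cite{Dr2}]
There is a $2$-dimensional compactum in $\R^4$ which is removable from every $2$-dimensional plane.
\end{theorem}

These counterexamples are built for the purpose and have complicated local topology. In dimension $2$ this cannot be avoided, by the next theorem, which is essentially due to Dobrowolski, Levin and Rubin.

\begin{theorem}[\cite{DLR}]\label{two}
For every ANR $X\subset\R^N$ with $\dim X\ge2$ there is a plane of codimension $2$ from which $X$ is not removable.
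\end{theorem}

This leaves the problem of whether Chogoshvili's claim holds for ANRs, or at least for topological manifolds, of dimension $k\ge3$. To our knowledge it has remained open even for the $3$-sphere. We show that from dimension $3$ on, no hypothesis on the topology of $X$ can save the claim.

\begin{theorem}\label{main}
Every compactum of finite dimension $k\ge3$ can be embedded in $\R^{2k+3}$ so that it is removable from every plane of codimension at least $(k+3)/2$, and in particular from every plane of codimension $k$.
\end{theorem}

For example, there is a topological $3$-sphere in $\R^9$ none of whose linear projections to $\R^3$ has a stable value. The claim is trivial in dimension $0$. It also holds in dimension $1$, since a continuum is not removable from a hyperplane that separates two of its points. Thus Theorems \ref{two} and \ref{main} answer the question for ANRs completely.

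\begin{corollary}
A finite-dimensional ANR satisfies Chogoshvili's claim in all its embeddings in Euclidean spaces if and only if its dimension is at most $2$.
\end{corollary}

We derive Theorem \ref{main} from an approximation theorem. For a map $f:X\to\R^N$ of a compactum and $1\le c\le N$, put
$$
\rho_c(f)=\sup_P\ \inf\{\|f-f'\| : f':X\to\R^N,\ f'(X)\cap P=\emptyset\},
$$
where $P$ runs over all planes of codimension $c$. Thus $\rho_c(f)=0$ means that $f$ is removable from all these planes.

\begin{theorem}\label{distance}
Let $X$ be a compactum, let $2\le c\le N$, and suppose that $\dim X\le 2c-3$ and $N\ge2\dim X+3$. Then for every map $f:X\to\R^N$ the distance from $f$ to the set of embeddings $g:X\to\R^N$ with $\rho_c(g)=0$ equals $\rho_c(f)$.
\end{theorem}

In a larger ambient space one can hide almost half of the dimension from projections of any prescribed rank.

\begin{theorem}\label{projections}
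Let $X$ be a compactum of finite dimension $k$ and let $s\ge1$. Then $X$ can be embedded in $\R^{2k+2s+1}$ so that the restriction to $X$ of every linear map to $\R^s$ is a uniform limit of maps into compact polyhedra in $\R^s$ of dimension at most $\lfloor k/2\rfloor+1$.
\end{theorem}

Our method comes from the construction of dimensionally exotic maps by Dranishnikov and Levin \cite{DL}, which is related to Dranishnikov's earlier construction of dimensionally deficient ANRs \cite{Dr1}. In \cite{DL} a compactum is split as $X=A\cup B$, and maps are put in general position on the $\sigma$-compact part $A$ by the Baire theorem. An obstruction is then removed by changing the map only in thin disjoint tunnels, and this is repeated on smaller and smaller scales.

We follow this scheme with one tunnel for each plane in a fine net of planes. Our obstructions vanish integrally, so the maps of nonzero degree used in \cite{DL} are not needed. The new difficulty is that the limit must be injective, although the moves along the tunnels are much larger than the accuracy they achieve. We overcome it by securing injectivity for all the possible moves before choosing the net. The tunnels are also related to the Eilenberg--Borsuk extension theorem and to the dimension-raising maps of Keldysh, Walsh and Chernavskii \cite{Wa,Cher}, where a similar half-dimension restriction appears.

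We do not know whether every embedded $k$-manifold has a linear projection to $\R^c$ with a stable value when $3\le c<(k+3)/2$. The first such case is $k=4$, $c=3$. Nor do we know whether the number $2k+3$ in Theorem \ref{main} can be lowered.

Section \ref{review} collects the facts from dimension theory that we use, together with a short proof of Theorem \ref{two}. The tunnels are constructed in Section \ref{aux}. Theorems \ref{main}, \ref{distance} and \ref{projections} are proved in Section \ref{proofs}.

\section{Covering dimension}\label{review}

The following four theorems are classical; see \cite{HW,En}.

\begin{theorem}[Sum and product theorems]\label{sum}
A space which is a countable union of closed subsets of dimension at most $n$ has dimension at most $n$. For nonempty spaces $A$ and $B$,
$$\dim(A\cup B)\le\dim A+\dim B+1,\qquad \dim(A\times B)\le\dim A+\dim B.$$
\end{theorem}

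\begin{theorem}[Decomposition theorem]\label{decomposition}
Let $a,b\ge0$ and let $X$ be a compactum with $\dim X\le a+b+1$. Then $X=A\cup B$, where $A$ is $\sigma$-compact, $\dim A\le a$ and $\dim B\le b$.
\end{theorem}

To make $A$ $\sigma$-compact, one enlarges $B$ to a $G_\delta$-set of the same dimension by Tumarkin's theorem and replaces $A$ by $X\setminus B$.

\begin{theorem}[Alexandroff]\label{alexandroff}
If $Y$ is a compactum with $\dim Y<c$, then no map $Y\to\R^c$ has a stable value.
\end{theorem}

\begin{theorem}[Menger--N\"obeling]\label{embedding}
If $Y$ is a compactum and $N\ge2\dim Y+1$, then the embeddings form a dense $G_\delta$-set in the space $C(Y,\R^N)$ of all maps.
\end{theorem}

Theorem \ref{two} shows that the bound $k\ge3$ in Theorem \ref{main} is sharp, so we include a proof of it in the form stated above.

\medskip\noindent
{\bf Proof of Theorem \ref{two}.}
Let $x_1,\dots,x_N$ be the coordinate functions on $X$. For some $a$, uncountably many level sets of $x_a$ have positive dimension. Otherwise, for each $a$ there would be a countable dense set $D_a\subset\R$ over which the level sets of $x_a$ have dimension at most $0$. The union of all these level sets would have dimension at most $0$, and so would its complement, which lies in $\prod_a(\R\setminus D_a)$. This would give $\dim X\le1$ by Theorem \ref{sum}.

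Since $X$ is an ANR, it is locally path connected, and there is $\eta>0$ such that every loop of diameter less than $\eta$ is null-homotopic in $X$. For uncountably many $t$ we can choose a nondegenerate continuum $C_t\subset\{x_a=t\}$ of diameter less than $\eta/5$. Passing to an uncountable subset of these $t$, we find an index $b\ne a$, a rational number $\beta$, and points $y_t,z_t\in C_t$ with
$$x_b(y_t)<\beta<x_b(z_t).$$

The uncountable set of pairs $(y_t,z_t)$ contains one of its accumulation points. Hence there are $r<t$ such that $y_r,y_t$ are joined by a path in $\{x_b<\beta\}$ and $z_r,z_t$ are joined by a path in $\{x_b>\beta\}$, both paths having diameter less than $\eta/4$. Fix $\alpha\in(r,t)$. Join $y_r$ to $z_r$ by a path near $C_r$, and $y_t$ to $z_t$ by a path near $C_t$. We may assume that these paths lie in $\{x_a<\alpha\}$ and $\{x_a>\alpha\}$ respectively and have diameter less than $\eta/4$.

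The four paths form a loop which is null-homotopic in $X$. The map $(x_a-\alpha,x_b-\beta)$ sends them successively into the left, upper, right and lower open half-planes. So the image of the loop has winding number $\pm1$ about the origin, and this remains true for all nearby maps $X\to\R^2$. Each such map therefore has a zero. Thus $X$ is not removable from the plane $\{x_a=\alpha,\ x_b=\beta\}$. $\blacksquare$

\section{Auxiliary propositions and constructions}\label{aux}

Every plane $P\subset\R^s$ of codimension $c$ is the zero set of an affine map $\pi(y)=p(y)-b$, where $p:\R^s\to\R^c$ is a matrix with orthonormal rows. We call $\pi$ a {\em normal equation} of $P$. It is $1$-Lipschitz, and $|b|$ is the distance from $P$ to the origin. Let $p^*$ be the transpose of $p$. For maps $u:Y\to\R^s$ and $v:Y\to\R^c$ of a compactum $Y$ we have
\begin{equation}\label{lift}
\pi\circ(u+p^*v)=\pi\circ u+v,\qquad \|p^*v\|=\|v\|.
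\end{equation}

A subset of $\R^s$ will be called {\em $c$-thin} if it is closed and is a countable union of planes of codimension $c$.

\begin{proposition}\label{position}
Let $Y$ be a compactum, $Z\subset Y$ a closed set, and $A\subset Y$ a $\sigma$-compact set with $\dim A<c$. Let $Q\subset\R^s$ be $c$-thin, and let $h:Y\to\R^s$ be a map with $h(A\cap Z)\cap Q=\emptyset$. Then $h$ is a uniform limit of maps $h'$ such that $h'|_Z=h|_Z$ and $h'(A)\cap Q=\emptyset$.
\end{proposition}

\noindent{\bf Proof.}
The maps $Y\to\R^s$ that agree with $h$ on $Z$ form a complete metric space $\mathcal C$. Fix a compact set $K\subset A$ and a plane $P\subset Q$ of codimension $c$, with normal equation $\pi=p-b$. By the Baire theorem it suffices to show that the maps sending $K$ off $P$ form a dense open subset of $\mathcal C$. This subset is clearly open.

Let $h_0\in\mathcal C$. Choose $r>0$ such that $|\pi h_0|>r$ on $K\cap Z$. The compact set
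$$C=\{y\in K:|\pi h_0(y)|\le r\}$$
is disjoint from $Z$. By Theorem \ref{alexandroff} and the Tietze theorem, there is an arbitrarily small map $v:Y\to\R^c$, with $\|v\|<r$, such that $\pi h_0+v$ has no zeros on $C$. Take $\lambda:Y\to[0,1]$ equal to $0$ on $Z$ and to $1$ on $C$. Then $\pi h_0+\lambda v$ has no zeros on $K$. By (\ref{lift}), the map $h_0+\lambda p^*v\in\mathcal C$ sends $K$ off $P$. $\blacksquare$

\medskip
Write $I=[0,1]$. A {\em star} $T$ is a union of finitely many arcs $\gamma:I\to T$, called {\em legs}, which have a common initial point $o=\gamma(0)$ and are otherwise disjoint. For maps $F:X\times T\to\R^s$ and $\tau:X\to T$ we put
$$F_\tau(x)=F(x,\tau(x)).$$
We regard $F$ as a finite family of homotopies starting from the same map. The next proposition says that if each of several thin sets can be escaped along some leg, then one section $\tau$ approximately escapes each of them.

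\begin{proposition}\label{tunnels}
Let $c\ge2$, let $X$ be a compactum with $\dim X\le2c-3$, and let $T$ be a star. For $i=1,\dots,l$ let $\Phi^i:X\times T\to\R^s$ be a map, $Q_i\subset\R^s$ a $c$-thin set, and $\gamma_i$ a leg of $T$ such that
$$\Phi^i(x,\gamma_i(1))\notin Q_i\quad\mbox{for all }x\in X.$$
The legs $\gamma_i$ need not be distinct. Then for every $\delta>0$ there are a map $\tau:X\to T$ and maps $w_i:X\to\R^s\setminus Q_i$ such that $\|w_i-\Phi^i_\tau\|<\delta$ for all $i$.
\end{proposition}

\noindent{\bf Proof.}
By Theorem \ref{decomposition} we can write $X=A\cup B$, where $A$ is $\sigma$-compact and both $A$ and $B$ have dimension at most $c-2$. Define
$$h_{ij}:X\times I\to\R^s,\qquad h_{ij}(x,t)=\Phi^i(x,\gamma_j(t)).$$
Note that $h_{ij}(x,0)=\Phi^i(x,o)$ does not depend on $j$.

\medskip
We first construct, by induction on $i$, maps $g_{ii}:X\times I\to\R^s$ and pairwise disjoint compact sets $W_i\subset B$, which we call {\em tunnels}. Suppose that $W_1,\dots,W_{i-1}$ have been constructed. The set
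$$A_i=A\cup W_1\cup\dots\cup W_{i-1}$$
is a countable union of compacta of dimension at most $c-2$. By Theorem \ref{sum}, $A_i\times I$ is a $\sigma$-compact set of dimension at most $c-1$. Apply Proposition \ref{position} to $h_{ii}$, this set, and $Z=X\times\{1\}$. We obtain a map $g_{ii}$ with $\|g_{ii}-h_{ii}\|<\delta/2$ which sends both $A_i\times I$ and $X\times\{1\}$ off $Q_i$. Put
$$W_i=\{x\in X: g_{ii}(x,t)\in Q_i\mbox{ for some }t\in I\}.$$
This set is compact and disjoint from $A_i$. Hence it misses the earlier tunnels and lies in $B$. In particular $\dim W_i\le c-2$.

\medskip
Next we show that moving along the $j$-th tunnel does no harm with respect to $Q_i$ for $i\ne j$. The map
$$(x,t)\mapsto h_{ij}(x,t)+g_{ii}(x,0)-h_{ii}(x,0)$$
is $\delta/2$-close to $h_{ij}$ and equals $g_{ii}$ on $X\times\{0\}$. Since $W_j\cap W_i=\emptyset$, it sends $W_j\times\{0\}$ off $Q_i$. Moreover $\dim(W_j\times I)\le c-1$. So Proposition \ref{position}, with $Z=X\times\{0\}$, gives a map $g_{ij}:X\times I\to\R^s$ such that
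$$\|g_{ij}-h_{ij}\|<\delta,\qquad g_{ij}(x,0)=g_{ii}(x,0),\qquad g_{ij}(W_j\times I)\cap Q_i=\emptyset .$$

Since the sets $Q_i$ are closed and $I$ is compact, we can now choose pairwise disjoint open sets $U_j\supset W_j$ such that
\begin{equation}\label{thin}
g_{ij}(U_j\times I)\cap Q_i=\emptyset\quad\mbox{whenever }i\ne j.
\end{equation}
Take functions $\varphi_j:X\to I$ which equal $1$ on $W_j$ and have closed support in $U_j$. Define
$$
\tau(x)=\gamma_j(\varphi_j(x)),\qquad w_i(x)=g_{ij}(x,\varphi_j(x))\qquad\mbox{for }x\in U_j,
$$
$$
\tau(x)=o,\qquad w_i(x)=g_{ii}(x,0)\qquad\mbox{for }x\notin U_1\cup\dots\cup U_l.
$$
The two sets of formulas agree outside the supports of the $\varphi_j$, so $\tau$ and $w_i$ are continuous. Replacing $g_{ij}$ by $h_{ij}$ in the definition of $w_i$, for all $j$, gives exactly $\Phi^i_\tau$. Hence $\|w_i-\Phi^i_\tau\|<\delta$.

It remains to check that $w_i(x)\notin Q_i$. If $x\in U_j$ with $j\ne i$, this follows from (\ref{thin}). If $x\in W_i$, then $w_i(x)=g_{ii}(x,1)\notin Q_i$. For every other $x$ we have $w_i(x)=g_{ii}(x,t)$ for some $t$, and this point is not in $Q_i$ because $x\notin W_i$. $\blacksquare$

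\medskip
Different indices $i$ require different perturbations $w_i$. The proposition does not give one perturbation that escapes all the sets $Q_i$ at once.

Let $X$ be a compactum with metric $d$. We call a map $f:X\to\R^N$ {\em $(n,\eta)$-separating} if $|f(x)-f(x')|\ge\eta$ whenever $d(x,x')\ge1/n$. In the following proposition it is essential that $\eta$ is chosen before $\delta$.

\begin{proposition}\label{limit}
Let $\nu:C(X,\R^N)\to[0,\infty)$ be a continuous function with the following property.
\begin{itemize}
\item[$(*)$] If $\nu(f)<\eps$ and $n\ge1$, then there is $\eta>0$ such that for every $\delta>0$ there is an $(n,\eta)$-separating map $f'$ with $\|f'-f\|<\eps$ and $\nu(f')<\delta$.
\end{itemize}
Then for every $f$ and every $\eps>\nu(f)$ there is an embedding $g:X\to\R^N$ with $\|g-f\|<\eps$ and $\nu(g)=0$.
\end{proposition}

\noindent{\bf Proof.}
Put $f_1=f$ and choose $\eps_1$ with $\nu(f)<\eps_1<\eps$. Suppose that $f_n$ and $\eps_n>\nu(f_n)$ are given. Let $\eta_n$ be the number provided by $(*)$ for $f_n$, $\eps_n$ and $n$. Choose
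$$0<\eps_{n+1}<\min\{\eps_n/2,\ \eta_n/4,\ (\eps-\eps_1)/2\}.$$
By $(*)$ there is an $(n,\eta_n)$-separating map $f_{n+1}$ with $\|f_{n+1}-f_n\|<\eps_n$ and $\nu(f_{n+1})<\eps_{n+1}$.

The maps $f_n$ converge uniformly to a map $g$, and $\|g-f_n\|<2\eps_n$. Hence $\|g-f\|<\eps_1+2\eps_2<\eps$ and $\nu(g)=\lim\nu(f_n)=0$. If $d(x,x')\ge1/n$, then
$$|g(x)-g(x')|\ge\eta_n-4\eps_{n+1}>0.$$
So $g$ is injective, and it is an embedding because $X$ is compact. $\blacksquare$

\section{Proofs of Theorems \ref{main}, \ref{distance} and \ref{projections}}\label{proofs}

\noindent{\bf Proof of Theorem \ref{distance}.}
The function $\rho_c$ vanishes on constant maps and satisfies $\rho_c(f)\le\rho_c(g)+\|f-g\|$. So it is finite and continuous, and the distance in question is at least $\rho_c(f)$. By Proposition \ref{limit}, the opposite inequality will follow once we verify $(*)$ for $\nu=\rho_c$.

Let $\rho_c(f)<\eps$ and $n\ge1$. Fix $R>\|f\|+\eps$, and let $D\subset\R^N$ be the closed ball of radius $R$ about the origin. The normal equations of the planes of codimension $c$ that meet $D$ form a compact set $\Pi$.

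For each $\pi\in\Pi$ there is a map $f_\pi$ with $\|f_\pi-f\|<\eps$ such that $\pi f_\pi$ has no zeros. The same map serves for all equations sufficiently close to $\pi$. By compactness there are maps $f_1,\dots,f_m$ with $\|f_a-f\|<\eps$ such that the continuous function
$$\pi\mapsto\max_a\ \min_{x\in X}|\pi f_a(x)|$$
is positive on $\Pi$. Let $\mu>0$ be its minimum.

Let $T$ be a star with legs $e_1,\dots,e_m$, and define $F^0:X\times T\to\R^N$ by
$$F^0(x,e_a(t))=(1-t)f(x)+tf_a(x).$$
We have $\dim(X\times T)\le\dim X+1$ and $N\ge2(\dim X+1)+1$. So by Theorem \ref{embedding} we can approximate $F^0$ by an embedding $F:X\times T\to\R^N$. If the approximation is close enough, and in particular $\|F-F^0\|<\mu$, then:
\begin{itemize}
\item[(i)] $|F(x,z)-f(x)|<\eps$ for all $(x,z)\in X\times T$, and hence $F(X\times T)\subset D$;
\item[(ii)] for every $\pi\in\Pi$ there is a leg $\gamma$ such that $\pi F(x,\gamma(1))\ne0$ for all $x\in X$.
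\end{itemize}
Since $F$ is an embedding of a compactum, there is $\eta>0$ such that
\begin{itemize}
\item[(iii)] $|F(x,z)-F(x',z')|\ge\eta$ whenever $d(x,x')\ge1/n$ and $z,z'\in T$.
\end{itemize}
By (i) and (iii), for {\em every} map $\tau:X\to T$ the map $F_\tau$ is $(n,\eta)$-separating and satisfies $\|F_\tau-f\|<\eps$.

Now let $\delta>0$. Choose $\pi_1,\dots,\pi_l\in\Pi$ such that each $\pi\in\Pi$ differs from some $\pi_i$ by less than $\delta/3$ on $D$. Apply Proposition \ref{tunnels} with $s=c$, $\Phi^i=\pi_iF$, $Q_i=\{0\}$, and the legs given by (ii). We obtain a map $\tau:X\to T$ and maps $w_i:X\to\R^c$ without zeros such that $\|w_i-\pi_iF_\tau\|<\delta/3$.

Let $P$ be a plane of codimension $c$. If $P$ misses $D$, then $F_\tau$ misses $P$. Otherwise let $\pi=p-b\in\Pi$ be a normal equation of $P$. For a suitable $i$, the map $v=w_i-\pi F_\tau$ satisfies $\|v\|<2\delta/3$. By (\ref{lift}), the map $F_\tau+p^*v$ misses $P$ and is $2\delta/3$-close to $F_\tau$. Therefore $\rho_c(F_\tau)<\delta$, and $f'=F_\tau$ satisfies $(*)$. $\blacksquare$

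\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Let $\dim X=k\ge3$, $c=\lceil(k+3)/2\rceil$ and $N=2k+3$. Then $k\le2c-3$ and $2\le c\le k$. Theorem \ref{distance}, applied to a constant map, gives an embedding $X\to\R^N$ that is removable from every plane of codimension $c$. It is also removable from every plane of higher codimension, since such a plane lies in one of codimension $c$. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{projections}.}
Put $c=\lfloor k/2\rfloor+2$ and $N=2k+2s+1$, so that $c\ge2$ and $k\le2c-3$. If $s<c$, any embedding will do. So assume that $s\ge c$.

Call an $s\times N$ matrix $p$ {\em reduced} if its entries lie in $[-1,1]$ and some $s$ of its columns form the identity matrix. For such $p$ there is an isometric inclusion $\iota_p:\R^s\to\R^N$ onto a coordinate subspace with $p\iota_p={\rm id}$. The reduced matrices form a compact set $\Sigma$, and their operator norms are at most $N$.

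Every linear map $\R^N\to\R^s$ is a reduced one followed by a linear self-map of $\R^s$. To see this, take an $s\times N$ matrix of rank $s$ whose rows span a space containing the rows of the given map. Choose an $s\times s$ submatrix whose determinant has maximal absolute value, and multiply by its inverse. The result is reduced by Cramer's rule.

For $f:X\to\R^N$ define
$$\nu(f)=\sup_{p\in\Sigma}\ \inf_u\|pf-u\|,$$
where $u$ runs over the maps of $X$ into compact polyhedra in $\R^s$ of dimension at most $c-1$. The function $\nu$ is $N$-Lipschitz and vanishes on constant maps. Linear maps do not raise the dimension of polyhedra, so any embedding on which $\nu$ vanishes has the required property. By Proposition \ref{limit} it is enough to verify $(*)$.

Let $\nu(f)<\eps'<\eps$ and $n\ge1$. By Theorem \ref{embedding} and the Baire theorem, there is a map $g$ with $\|g-f\|<\eps-\eps'$ and $\nu(g)<\eps'$ whose composition with each coordinate projection $\R^N\to\R^{2k+1}$ is an embedding. Choose $\eta>0$ such that all these compositions are $(n,\eta)$-separating.

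Call a map $\sigma:X\to\R^N$ {\em sparse} if each of its values has at most $s$ nonzero coordinates. If $\sigma$ is sparse and $x,x'\in X$, then there are $N-2s=2k+1$ coordinates in which both $\sigma(x)$ and $\sigma(x')$ vanish. Hence $g+\sigma$ is $(n,\eta)$-separating for every sparse $\sigma$.

Now let $\delta>0$, and choose $\theta>0$ with $(2+\sqrt s)\theta<\delta$. Take $p_1,\dots,p_l\in\Sigma$ such that each $p\in\Sigma$ differs from some $p_i$ by less than $\theta$ on the ball of radius $\|g\|+\eps'$ about the origin. Since $\nu(g)<\eps'$, there are maps $v_i:X\to\R^s$ with $\|v_i\|<\eps'$ such that $p_ig+v_i$ takes values in a compact polyhedron $L_i$ of dimension at most $c-1$.

Consider the cubical grid $\theta\Z^s$, and let $Q$ be the set of points having at least $c$ coordinates in $\theta(\Z+\frac12)$. The set $Q$ is $c$-thin. Projecting radially from the centers of the cubes of dimensions $s,s-1,\dots,c$ in turn, we map $\R^s\setminus Q$ to the $(c-1)$-skeleton of the grid, moving points by at most $\theta\sqrt s$. Since $(c-1)+(s-c)<s$, almost every translate of $Q$ misses $L_i$. Let $Q_i$ be such a translate. Then every map $X\to\R^s\setminus Q_i$ is within $\theta\sqrt s$ of a map into a compact polyhedron of dimension at most $c-1$.

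Let $T$ be a star with legs $\gamma_1,\dots,\gamma_l$, and put
$$F(x,\gamma_i(t))=g(x)+t\,\iota_{p_i}v_i(x),\qquad\Phi^i=p_iF.$$
Then $\Phi^i(x,\gamma_i(1))=p_ig(x)+v_i(x)$ lies in $L_i$, and hence not in $Q_i$. Proposition \ref{tunnels} gives a map $\tau:X\to T$ and maps $w_i:X\to\R^s\setminus Q_i$ with $\|w_i-p_iF_\tau\|<\theta$.

Put $f'=F_\tau$. The map $f'-g$ is sparse and has norm less than $\eps'$. So $f'$ is $(n,\eta)$-separating and $\|f'-f\|<\eps$. For each $p\in\Sigma$, the map $pf'$ is within $2\theta$ of some $w_i$. Therefore $\nu(f')\le(2+\sqrt s)\theta<\delta$. This verifies $(*)$ and proves the theorem. $\blacksquare$

\end{document}
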